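\documentclass{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\rmd}{\text{d}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\grad}{\text{grad}\,}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hK}{\widehat{K}}

\begin{document}

\title{Geometric Lyapunov Analysis at the Hill Boundary:\\
Marginal Directions and an Entropy Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric method of Yamaguchi and Iwai separates the two marginal
directions of a natural Hamiltonian system from the other Lyapunov vectors.
It rests on the Jacobi metric, which degenerates where the kinetic energy
vanishes. Its exponents were expected to equal the usual ones as long as the
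trajectory avoids such points. This expectation is examined for all compactly
supported ergodic measures, and a dichotomy is proved: either all the
exponents agree almost everywhere, or every non-marginal solution has upper
exponent $+\infty$. The second case is possible only for measures of zero
Kolmogorov--Sinai entropy which are invariant under time reversal. Positive
entropy therefore guarantees agreement, with no assumption on how the measure
concentrates near the Hill boundary. The second case does occur, both for a
quartic potential and on an invariant torus whose usual exponents all vanish.
The separation theorem is also extended to trajectories which reach the Hill
boundary, by means of a regular Hamiltonian and metric. In this version, sums
of finite-time exponents differ from the usual transversal ones by at most
$\ln(2/\sqrt3)/t$, for any number of degrees of freedom and any energy.
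\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A natural Hamiltonian system with $N\geq2$ degrees of freedom is given by
\begin{equation}
  \label{eq:H}
  H(q,p)=\frac12\sum_{i,j}a^{ij}(q)p_ip_j+V(q),
\end{equation}
where $a$ is a smooth Riemannian metric on a connected configuration space
and $V$ is a smooth potential. To measure the instability of a trajectory, one
takes $2N$ independent solutions $\bX_a(t)$ of the linearized equations and
applies the Gram--Schmidt process. This yields Lyapunov vectors $\bV_a(t)$,
finite-time exponents, and, if the limits exist, Lyapunov exponents:
\begin{equation}
  \label{eq:exponents}
  \Lambda_a(t)=\frac1t\ln\frac{\norm{\bV_a(t)}}{\norm{\bV_a(0)}},
  \qquad \lambda_a=\lim_{t\to\infty}\Lambda_a(t).
\end{equation}
Two directions, those of the Hamiltonian vector field $\bX_H$ and of
$\grad H$, carry no information on instability. In the usual method they mix
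with the other Lyapunov vectors.

Yamaguchi and Iwai \cite{YI} removed this mixing. At energy $E$ they replaced
$H$ with the geodesic Hamiltonian of the Jacobi metric $2(E-V)a$, and measured
deviations with the associated Sasaki metric. They proved that the marginal
plane and its orthogonal complement are then both invariant. They also found
numerically that the resulting exponents equal the usual ones for a model
system. They expected this to hold in general, provided that the Jacobi arc
length $s$ satisfies $0<\rmd s/\rmd t<\infty$ along the trajectory.

The difficulty lies at the Hill boundary $V=E$, where $\rmd s/\rmd t=2(E-V)$
vanishes. The method is undefined for trajectories which reach the boundary,
and other trajectories may come arbitrarily close to it. The consequences have
been debated. Numerical agreement with the usual largest exponent was reported
in \cite{CFP}; see also \cite{CPC}. Cuervo-Reyes and Movassagh \cite{CM}
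reported false instabilities, which Di~Cairano, Gori and Pettini \cite{DGP}
attributed to numerical artefacts. Montgomery \cite{Mont} showed that geodesics
develop conjugate points near the boundary. Recent computations of Salasnich
and Sattin \cite{SS} locate the growth of deviations at the turning points.
The general theory of Gelfert and Motter \cite{GM} describes how exponents
transform under time changes, but needs growth or integrability conditions at
the singularities. Positive entropy is no substitute for such conditions in
general. Dispersing billiards \cite{CDLZ} and Lorenz maps \cite{PP} can have
measures of positive entropy which concentrate too strongly at the
singularities, and in \cite{PP} their exponents are infinite.

In this article we extend the separation theorem of \cite{YI} to the Hill
boundary, and we determine the range of validity of the original method in
terms of entropy. Theorem~1 separates the marginal directions along every
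nonconstant trajectory on which the Hessian of $V$ is bounded, with a
universal bound on the change in the finite-time exponents. Theorem~2, the
main result, concerns the original method and an arbitrary compactly supported
ergodic measure. It shows that the exponents are either all correct or
infinitely wrong, and that they are correct whenever the entropy is positive.
Theorems~3 and~4 show that the entropy assumption cannot be dropped. In
particular, the condition $0<\rmd s/\rmd t<\infty$ is insufficient even for
typical trajectories of an ergodic measure.

The one-form behind Theorem~1 is the classical one which shows that mechanical
energy surfaces are of contact type \cite{Wein,HZ}. What we add is its use for
Lyapunov vectors and the uniform estimate. The mechanism behind Theorem~2 is
time reversal: a trajectory which almost stops must retrace its past for a
long time, and this is incompatible with positive entropy. Approximate
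reflection symmetries have been exploited in spectral theory \cite{JS,HKS}, and
our counting argument is in the spirit of the relation between entropy and
repetition \cite{OW}.

The plan is the following. Section~\ref{sec:methods} compares the norms of the
two methods near the Hill boundary. The regular separation is constructed in
Sec.~\ref{sec:separation}, and the dichotomy and the entropy criterion are
proved in Sec.~\ref{sec:measures}. Section~\ref{sec:models} treats two model
systems analytically, and Sec.~\ref{sec:remarks} contains concluding remarks.
Two auxiliary constructions are placed in the appendices.

\section{Linearized Equations in the Two Methods}
\label{sec:methods}

\subsection{The usual method}

We identify vectors with covectors through $a$, denote their inner product by
a dot, and put
\[
  F=-\grad V,\qquad S=\text{Hess}\,V,\qquad v=|p|.
\]
A tangent vector to the phase space is written as $\bX=(Q,P)$, with $Q$ and
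$P$ its horizontal and vertical parts for the Levi-Civita connection of $a$.
The usual norm is $|\bX|^2=|Q|^2+|P|^2$, which is Euclidean for
$a_{ij}=\delta_{ij}$. Its inner product and distance are denoted by
$\langle\cdot,\cdot\rangle$ and $d$. In an orthonormal frame parallel along a
trajectory, one has
\begin{equation}
  \label{eq:motion}
  \dot p=F,\qquad \dot F=-Sp,\qquad
  \dot Q=P,\qquad \dot P=-SQ-\text{Riem}(Q,p)p .
\end{equation}
The canonical one-form $\theta$ and the symplectic form $\omega=\rmd\theta$
are given by
\[
  \theta(\bX)=p\cdot Q,\qquad \omega(\bX,\bX')=P\cdot Q'-Q\cdot P' .
\]
Further, $\bX_H=(p,F)$, $\grad H=(-F,p)$, and $\iota(\bX_H)\omega=-\rmd H$.

Let $\phi_t$ be the flow, and $\Sigma$ the level $H=E$ with its equilibria
removed. The time reversal $R(q,p)=(q,-p)$ is an isometry, and
$R\phi_t=\phi_{-t}R$. A trajectory in $\Sigma$ on which $p$ vanishes at some
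instant is called a brake orbit. It is symmetric about that instant, and hence
periodic if there are two such instants.

Let $\Pi$ be the orthogonal projection onto $\{\bX_H,\grad H\}^\perp$. For
$\bX$ tangent to $\Sigma$, $|\Pi\bX|$ is the distance from $\bX$ to the
invariant line $\mathbb{R}\bX_H$. Take $2N-2$ solutions tangent to $\Sigma$
and independent modulo $\bX_H$. Applying the Gram--Schmidt process to their
projections $\Pi\bX_a(t)$, we obtain the \emph{transversal} finite-time
exponents $\Lambda_a^\perp(t)$. The usual method produces exactly these
numbers when $\bX_H$ is put first in the list of solutions.

We will use two elementary facts. First, if another Hamiltonian has $\Sigma$
as a regular level, its flow on $\Sigma$ is a time change of $\phi_t$. By the
chain rule, solutions of the two linearized equations with the same initial
vector in $T\Sigma$ then differ by a multiple of $\bX_H$. We always
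parametrize solutions, and compute (\ref{eq:exponents}), with the physical
time $t$. Second, on a compact invariant set $\cK$ there are $C,L>0$ such that
\begin{equation}
  \label{eq:lip}
  \norm{D\phi_t}\leq Ce^{L|t|},\qquad
  d(\phi_tx,\phi_ty)\leq Ce^{L|t|}d(x,y).
\end{equation}
Consequently, for $t\geq0$ and solutions $\bX$ tangent to $\Sigma$,
\begin{equation}
  \label{eq:lower}
  |\bX_H(t)|\geq C^{-1}e^{-Lt}|\bX_H(0)|,\qquad
  |\Pi\bX(t)|\geq C^{-1}e^{-Lt}|\Pi\bX(0)| .
\end{equation}
The positive constants $C$ and $c$ may change from line to line.

\subsection{The geometric method}
\label{sec:geometric}

The Hamiltonian of \cite{YI} is $K=|p|^2/4(E-V)$. On the part of $\Sigma$
where $v\neq0$, one has $\rmd K=\rmd H/v^2$ and $\bX_K=\bX_H/v^2$. Let
$\norm{\cdot}_J$ be the Sasaki norm of the Jacobi metric. The theorem of
\cite{YI} states that the plane $\cN$ spanned by the orthonormal vectors
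$\bX_K$, $\grad K$ and its orthogonal complement
\[
  \cE=\ker\rmd H\cap\ker\theta
\]
are invariant under the linearized flow of $K$. One takes $\bX_K$ and
$\grad K$ as the $N$-th and $(N+1)$-th initial vectors, and the others in
$\cE$. Then $\Lambda_N=\Lambda_{N+1}=0$, and the remaining Lyapunov vectors
come from the Gram--Schmidt process within $\cE$.

If $\bX=(Q,P)$ is a usual solution tangent to $\Sigma$, the corresponding
solution in $\cE$ is
\[
  \bX^{(g)}=\bX-\frac{p\cdot Q}{v^2}\bX_H=:(Y,P'),
\]
and all solutions in $\cE$ arise in this way. (The projection $Q\mapsto Y$
appears in \cite{CM}.) Note that $p\cdot Y=0$ and $p\cdot P'=F\cdot Y$. In the
orthonormal frame, the Levi-Civita connections of the Jacobi metric and of $a$
differ by $(F_i\delta^k_j+F_j\delta^k_i-F^k\delta_{ij})/v^2$. The vertical
part of $\bX^{(g)}$ for the Jacobi metric is therefore
\begin{equation}
  \label{eq:U}
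  U=P'-\frac{(F\cdot Y)p-(p\cdot F)Y}{v^2},
\end{equation}
and $\norm{\bX^{(g)}}_J^2=v^2|Y|^2+|U|^2/v^2$. Substituting the expressions
for $Y$ and $P'$ in $G:=v^2U$, we find
\begin{equation}
  \label{eq:norm}
  \norm{\bX^{(g)}}_J^2=v^2|Y|^2+\frac{|G|^2}{v^6},\qquad
  G=v^2P-(p\cdot P)p+(p\cdot F)Q-(p\cdot Q)F .
\end{equation}
Neither $Y$ nor $G$ changes if a multiple of $\bX_H$ is added to $\bX$.

On a compact set it follows that
\begin{equation}
  \label{eq:compare}
  C^{-1}v^2\,|\Pi\bX|\leq\norm{\bX^{(g)}}_J\leq Cv^{-2}|\Pi\bX| .
\end{equation}
For the upper bound, replace $\bX$ with $\Pi\bX$ and use $|Y|\leq|\Pi\bX|$ and
$|G|\leq Cv|\Pi\bX|$. For the lower bound, Eq.~(\ref{eq:U}) gives
$|\Pi\bX|\leq|Y|+|P'|\leq|Y|+|U|+2|F||Y|/v$, while
$|Y|\leq\norm{\bX^{(g)}}_J/v$ and $|U|\leq v\norm{\bX^{(g)}}_J$.

\subsection{Close passages}

The upper bound in (\ref{eq:compare}) leaves open whether the norm really
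becomes large near the Hill boundary. We show that it does, for every solution.

\medskip\noindent
{\bf Lemma 1}: For each compact invariant set $\cK$ there is $c>0$ with the
following property. Suppose that a trajectory in $\cK\cap\Sigma$ is not a
brake orbit, and that $v(t_0)=\varepsilon^3$ with
$0<\varepsilon\leq c|F(t_0)|^2$. Then every solution tangent to $\Sigma$
satisfies
\[
  \max_\pm\norm{\bX^{(g)}(t_0\pm\varepsilon)}_J
  \geq\frac{c|F(t_0)|^2}{\varepsilon}\,|\Pi\bX(t_0)| .
\]

\medskip\noindent
To prove this, set $t_0=0$, and take $c$ so small that $\varepsilon\leq1$. We
may assume that $\bX(0)=(Q_0,P_0)$ is a unit vector orthogonal to $\bX_H$. As
it is also orthogonal to $\grad H$, both $F_0\cdot Q_0=p_0\cdot P_0$ and
$F_0\cdot P_0=-p_0\cdot Q_0$ are $O(\varepsilon^3)$. Here and below the
constants depend on $\cK$ only. For $|t|\leq\varepsilon$,
Eq.~(\ref{eq:motion}) gives $p=O(\varepsilon)$, and then
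\[
  F=F_0+O(\varepsilon^2),\quad p=tF_0+O(\varepsilon^3),\quad
  Q=Q_0+tP_0+O(\varepsilon^2),\quad P=P_0+O(\varepsilon).
\]
The second and fourth terms of $G$ in (\ref{eq:norm}) are thus
$O(\varepsilon^3)$, and the other two give
\[
  G(t)=|F_0|^2\,(tQ_0+2t^2P_0)+O(\varepsilon^3).
\]
By the parallelogram law, one of the vectors
$\pm\varepsilon Q_0+2\varepsilon^2P_0$ has length at least $\varepsilon^2$.
For that sign, $|G(\pm\varepsilon)|\geq|F_0|^2\varepsilon^2/2$ if $c$ is small
enough. Since $v(\pm\varepsilon)\leq C\varepsilon$, the claim follows from
(\ref{eq:norm}). $\blacksquare$

\section{Separation of the Marginal Directions up to the Hill Boundary}
\label{sec:separation}

The form $\theta$ vanishes at $p=0$, which is why $\cE$ is not defined there.
We correct $\theta$ by an exact form, as in \cite{Wein,HZ}. Consider a
trajectory along which $S$ is bounded, and choose the unit of time so that
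$\norm{S}\leq1$ along it. Put
\begin{equation}
  \label{eq:beta}
  \beta=\theta+\tfrac12\rmd(p\cdot F),\qquad
  \bW=\bigl(p-\tfrac12Sp,\ \tfrac12F\bigr),\qquad
  \bZ=\bigl(-\tfrac12F,\ p-\tfrac12Sp\bigr).
\end{equation}
Since $\rmd(p\cdot F)(\bX)=F\cdot P-Sp\cdot Q$, we have
$\beta(\bX)=\langle\bW,\bX\rangle=\omega(\bZ,\bX)$. Moreover
$\bX_H-\bW=\frac12(Sp,F)$, so that
\begin{equation}
  \label{eq:half}
  |\bX_H-\bW|\leq\tfrac12|\bX_H|,\qquad
  \rho:=\beta(\bX_H)=\rmd H(\bZ)\geq\tfrac12|\bX_H|^2>0 .
\end{equation}
On the open set $\rho>0$ we take the Hamiltonian $\hK=(H-E)/\rho$. On $\Sigma$
it satisfies
\[
  \bX_{\hK}=\bX_H/\rho,\qquad \beta(\bX_{\hK})=1,\qquad \rmd\hK(\bZ)=1 .
\]
Define
\[
  \widehat\cN=\text{span}\{\bX_{\hK},\bZ\},\qquad
  \widehat\cE=\ker\rmd H\cap\ker\beta .
\]
Because $\omega(\bZ,\bX_{\hK})=1$, the plane $\widehat\cN$ is symplectic, and
$\widehat\cE$ is its symplectic complement. Let $\widehat g$ be the metric
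along $\Sigma$ for which $\bX_{\hK}$ and $\bZ$ are orthonormal and orthogonal
to $\widehat\cE$, and which equals the usual metric on $\widehat\cE$. The
$\widehat g$-gradient of $\hK$ is then $\bZ$. If $\norm{S}\leq1$ throughout
$\{V\leq E\}$, all these objects are smooth on the whole of $\Sigma$.

\medskip\noindent
{\bf Theorem 1}: Along any trajectory in $\Sigma$ with $\norm{S}\leq1$, brake
orbits included, the linearized flow of $\hK$ has the following properties.
\begin{enumerate}
\item[(i)] It preserves the orthogonal subspaces $\widehat\cN$ and
$\widehat\cE$.
\item[(ii)] Take $\bX_{\hK}$ and $\grad\hK$ as the $N$-th and $(N+1)$-th
initial vectors, and the others in $\widehat\cE$. Then $\bV_N=\bX_{\hK}$ and
$\bV_{N+1}=\grad\hK$ at all times, their finite-time exponents vanish, and the
other Lyapunov vectors lie in $\widehat\cE$.
\item[(iii)] Let $\widehat\Lambda_1,\dots,\widehat\Lambda_{2N-2}$ be the
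finite-time exponents of these other vectors, and let $\Lambda^\perp_a$ be
computed from the same initial vectors. For all $t>0$ and $k\leq2N-2$,
\begin{equation}
  \label{eq:uniform}
  \left|\sum_{a=1}^k
  \bigl(\widehat\Lambda_a(t)-\Lambda^\perp_a(t)\bigr)\right|
  \leq\frac1t\ln\frac{2}{\sqrt3}.
\end{equation}
\end{enumerate}

\medskip\noindent
We begin the proof with (i). As $\rmd\beta=\omega$, the Lie derivative of
$\beta|_\Sigma$ along $\bX_{\hK}$ is $\rmd(1)-\rmd\hK|_\Sigma=0$. Hence
$\widehat\cE$ is invariant. The linearized flow is symplectic, so that
$\widehat\cN$ is invariant too. For (ii), note that $\bX_{\hK}$ is a solution.
The solution starting at $\bZ$ stays in $\widehat\cN$ and keeps the value
$\rmd\hK=1$, so it equals $\bZ$ plus a multiple of $\bX_{\hK}$.
Orthogonalization gives the unit vectors $\bX_{\hK}$ and $\bZ$, and leaves the
solutions in $\widehat\cE$ within $\widehat\cE$.

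For (iii), let $\boldsymbol e=\bX_H/|\bX_H|$. If $\bX\in\widehat\cE$, then
$\langle\bW,\bX\rangle=0$, and (\ref{eq:half}) gives
$|\langle\boldsymbol e,\bX\rangle|\leq|\bX|/2$. Thus the orthogonal projection
$\boldsymbol e'$ of $\boldsymbol e$ onto any $k$-dimensional subspace of
$\widehat\cE$ has length at most $1/2$. On this subspace we have
$|\Pi\bX|^2=|\bX|^2-\langle\boldsymbol e',\bX\rangle^2$, so that $\Pi$
multiplies $k$-volumes by
\[
  \sqrt{1-|\boldsymbol e'|^2}\in[\sqrt3/2,\,1].
\]
The sum of the first $k$ finite-time exponents is $1/t$ times the logarithmic
growth of the volume spanned by the first $k$ solutions. The solutions for
$\hK$ and for $H$ have the same projections under $\Pi$. Comparing the volumes
at times $0$ and $t$ yields (\ref{eq:uniform}). $\blacksquare$

\medskip
No new differential equation has to be integrated. If $\bX(t)$ is a usual
solution tangent to $\Sigma$, the corresponding solution in $\widehat\cE$ is
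$\bX-\beta(\bX)\bX_H/\rho$. Also, the time parameter of $\hK$ is
$\int\rho\,\rmd t=s+\frac12p\cdot F+\text{const}$. On bounded trajectories it
differs from the Jacobi arc length by a bounded amount.

\section{Lyapunov Exponents of Invariant Measures}
\label{sec:measures}

\subsection{A dichotomy}

We return to the original geometric method. Let $\mu$ be an ergodic invariant
probability measure with compact support in the level $H=E$, which need not be
regular. We exclude the case where $\mu$ is concentrated on an equilibrium or
on a periodic brake orbit, since the method is then undefined.

Almost every trajectory satisfies $v(t)\neq0$ for all $t$, that is,
$0<\rmd s/\rmd t<\infty$. Otherwise the set of points which reach $p=0$ within
unit time would have positive measure. By Poincar\'e recurrence, almost all of
them would reach $p=0$ twice and so be periodic or fixed. Ergodicity would
then put us in the excluded case.

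\medskip\noindent
{\bf Theorem 2}: The measure $\mu$ is of exactly one of the following types.
\begin{enumerate}
\item[(A)] For almost every trajectory, and for any initial vectors chosen as
in Sec.~\ref{sec:geometric}, the $2N$ exponents of the geometric method exist.
Counted with multiplicity, they are the usual Lyapunov exponents of $\mu$.
\item[(B)] For almost every trajectory, every nonzero solution in $\cE$
satisfies
\[
  \limsup_{t\to\infty}\frac1t\ln\norm{\bX^{(g)}(t)}_J=+\infty,\qquad
  \liminf_{t\to\infty}\frac1t\ln\norm{\bX^{(g)}(t)}_J<+\infty .
\]
\end{enumerate}
If $\mu$ has positive Kolmogorov--Sinai entropy, or if $R_*\mu\neq\mu$, then
$\mu$ is of type (A).

\medskip\noindent
The dichotomy is proved here, and the last assertion in the next subsection.
Let $\cK$ be the union of the support of $\mu$ and its image under $R$. The map
$\phi_t$ is ergodic for all but countably many $t$ \cite{PS}, and we measure
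time so that $\phi_1$ is ergodic. Define
\[
  \kappa(x)=\limsup_{t\to\infty}\frac1t\ln\frac1{v(\phi_tx)}\in[0,\infty].
\]
Tanny's zero-one law \cite{Tanny} states that, for a stationary ergodic
sequence of finite nonnegative random variables $f_n$, $\limsup f_n/n$ is
either almost surely $0$ or almost surely $\infty$. We apply it to
$f_n(x)=\max_{n\leq t\leq n+1}\ln^+(1/v(\phi_tx))$. It shows that $\kappa=0$
almost everywhere or $\kappa=\infty$ almost everywhere.

Suppose first that $\kappa=0$, so that $\ln v(t)=o(t)$. By (\ref{eq:compare}),
the logarithm of any $k$-volume in $\cE$ differs by $o(t)$ from that of its
projection under $\Pi$. Hence the non-marginal finite-time exponents differ by
$o(1)$ from the $\Lambda^\perp_a(t)$. By Oseledec's theorem \cite{Os}, the
latter converge almost everywhere, for every initial basis, to the exponents
of the linearized flow on $\ker\rmd H/\mathbb{R}\bX_H$, in some order. The
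usual spectrum consists of these and of the exponents on the line
$\mathbb{R}\bX_H$ and on the quotient by $\ker\rmd H$. The last two are the
growth rates of $|\bX_H(t)|^{\pm1}$, which vanish by recurrence. Thus (A)
holds.

Suppose next that $\kappa=\infty$, and fix $k>9L$. There are $t_j\to\infty$
with $\varepsilon_j^3:=v(t_j)\leq e^{-kt_j}$. Since $|\bX_H|^2=v^2+|F|^2$,
Eq.~(\ref{eq:lower}) gives $|F(t_j)|\geq ce^{-Lt_j}$ for large $j$. Lemma~1
therefore applies for large $j$, and together with (\ref{eq:lower}) it gives
\[
  \max_\pm\norm{\bX^{(g)}(t_j\pm\varepsilon_j)}_J
  \geq c\,e^{(k/3-3L)t_j}
\]
for every nonzero solution in $\cE$. As $k$ is arbitrarily large, the upper
limit in (B) is infinite. By recurrence, $v(t)$ is bounded away from zero along
some sequence of times tending to infinity. So the lower limit is at most $L$,
by (\ref{eq:lip}) and (\ref{eq:compare}). Thus (B) holds.

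\subsection{Time reversal and entropy}

Assume that $\kappa=\infty$ almost everywhere. We have to show that
$R_*\mu=\mu$ and that the entropy $h$ of $\phi_1$ is zero.

Call $t>0$ a \emph{reflection time} of $x$ if $v(\phi_tx)\leq e^{-Lt}$. Almost
every $x$ has arbitrarily large reflection times. If $t$ is one of them and
$z=\phi_tx$, then $d(z,Rz)\leq2e^{-Lt}$. Since $R\phi_{t-u}x=\phi_uRz$,
Eq.~(\ref{eq:lip}) gives
\begin{equation}
  \label{eq:mirror}
  d(\phi_{t+u}x,\,R\phi_{t-u}x)\leq2Ce^{-Lt/2},\qquad 0\leq u\leq t/2 .
\end{equation}

Let $f$ be continuous on $\cK$. By Birkhoff's theorem, for almost every $x$
the average of $f$ along the trajectory over $[t,3t/2]$ tends to
$\int f\rmd\mu$. Likewise the average of $f\circ R$ over $[t/2,t]$ tends to
$\int f\circ R\,\rmd\mu$. By (\ref{eq:mirror}), the difference of the two
averages tends to zero along reflection times. Hence $R_*\mu=\mu$.

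Now suppose that $h>0$; it is finite because the flow is smooth and $\cK$ is
compact. Put $d_n(x,y)=\max_{0\leq t\leq n}d(\phi_tx,\phi_ty)$, and let
$B_n(x,\delta)$ be the open $d_n$-ball of radius $\delta$. The Brin--Katok
theorem \cite{BK}, applied to $\phi_1$ with the distance $d_1$, states that for
almost every $x$ both the upper and the lower limit of
$-n^{-1}\ln\mu(B_n(x,\delta))$ as $n\to\infty$ increase to $h$ as $\delta$
decreases to $0$. We can therefore find $\delta>0$, an integer $n_0$, and a
set $\Gamma\subset\cK$ with $\mu(\Gamma)>0$ such that
\begin{equation}
  \label{eq:BK}
  \mu(B_n(x,\delta))\leq e^{-5hn/6},\qquad
  \mu(B_n(x,\delta/8))\geq e^{-7hn/6}
  \qquad(x\in\Gamma,\ n\geq n_0).
\end{equation}

Choose an integer $m\geq8\max_\cK|\bX_H|/\delta$, and divide $[n,n+1]$ into
$m$ equal intervals. Let $A_{n,i}$ be the set of points of $\Gamma$ which have
a reflection time in the $i$-th interval. Put $n'=\lfloor3n/2\rfloor$. We claim
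that, for large $n$,
\begin{equation}
  \label{eq:claim}
  x,y\in A_{n,i},\quad d_{n+1}(x,y)\leq\delta/4
  \quad\Longrightarrow\quad d_{n'}(x,y)<\delta .
\end{equation}
Let $t$ and $t'$ be the reflection times of $x$ and $y$, and let
$n+1\leq r\leq n'$. Both $2t-r$ and $2t'-r$ lie in $[0,n+1]$, and they differ
by at most $2/m$. Hence
\[
  d(\phi_{2t-r}x,\,\phi_{2t'-r}y)
  \leq\frac\delta4+\frac2m\max_\cK|\bX_H|\leq\frac\delta2 .
\]
As $R$ is an isometry, Eq.~(\ref{eq:mirror}) gives
$d(\phi_rx,\phi_ry)\leq\delta/2+4Ce^{-Ln/2}$. This proves (\ref{eq:claim}).

Take a maximal subset of $A_{n,i}$ whose points have mutual
$d_{n+1}$-distances greater than $\delta/4$. The balls
$B_{n+1}(x,\delta/8)$ about its points are disjoint. By (\ref{eq:BK}), it has
at most $e^{7h(n+1)/6}$ elements. By maximality and (\ref{eq:claim}), the
balls $B_{n'}(x,\delta)$ about the same points cover $A_{n,i}$. Consequently
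\[
  \sum_{i=1}^m\mu(A_{n,i})\leq m\,e^{7h(n+1)/6}\,e^{-5hn'/6}
  \leq Ce^{-hn/12}.
\]
By the Borel--Cantelli lemma, almost every point of $\Gamma$ has a bounded set
of reflection times. This contradiction shows that $h=0$, and completes the
proof of Theorem~2. $\blacksquare$

\medskip
The theorem applies to a non-ergodic measure through its ergodic components.
For instance, on a compact regular energy surface the entropy formula of Pesin
\cite{Pesin} and the inequality of Ruelle \cite{Ruelle} show that almost every
component of the Liouville measure with a positive exponent has positive
entropy. Such components are of type (A), as are all singular ergodic measures
of positive entropy.

\section{Model Systems}
\label{sec:models}

We now show that type (B) occurs. By the preceding section, it suffices to
find an ergodic measure, not of the excluded kind, with $\kappa=\infty$ almost
everywhere. Both constructions use Baire's theorem. The first follows
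Sigmund's approach to generic measures \cite{Sig}. The second uses the
conjugation method of Anosov and Katok \cite{AK}, in the form given by Fathi
and Herman \cite{FH}.

\subsection{Horseshoes near a brake orbit}

Suppose that $\Sigma$ contains a hyperbolic periodic brake orbit with a
transverse homoclinic orbit, both properties being understood within $\Sigma$.
Let $\Omega=\{-1,0,1\}^{\mathbb Z}$, let $\sigma$ be the shift, and define the
reversed sequence by $w^*_j=-w_{-1-j}$. Appendix~\ref{app:coding} provides a
continuous injection $\pi$ of $\Omega$ into a local cross section of the flow
in $\Sigma$, and a continuous function $r>0$, such that
\begin{equation}
  \label{eq:coding}
  \phi_{r(w)}\pi(w)=\pi(\sigma w),\qquad R\pi(w)=\pi(w^*).
\end{equation}
A shift-invariant probability measure $\nu$ defines a flow-invariant one by
\[
  \int f\rmd\mu_\nu=\Bigl(\int r\,\rmd\nu\Bigr)^{-1}
  \int\!\!\int_0^{r(w)}f(\phi_t\pi(w))\,\rmd t\,\rmd\nu(w),
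\]
and $\mu_\nu$ is ergodic if $\nu$ is. Let $\cM$ be the compact metrizable
space of shift-invariant probability measures which are also invariant under
$w\mapsto w^*$.

\medskip\noindent
{\bf Theorem 3}: For all $\nu$ in a dense $G_\delta$ subset of $\cM$, the
measure $\mu_\nu$ is ergodic and of type (B).

\medskip\noindent
For the proof, we recall that in the space of all shift-invariant measures the
periodic ones are dense and the ergodic ones form a $G_\delta$ set
\cite{Par,Sig}. Given $\nu\in\cM$, choose words $u_n$ with lengths tending to
infinity whose periodic measures converge to $\nu$. Let $u_n^*$ be $u_n$
written backwards with the signs changed. Since $\nu$ is invariant under
reversal, the periodic measures of the words $u_nu_n^*$ also converge to
$\nu$. The periodic sequence $w$ with the block $u_nu_n^*$ starting at $j=0$
satisfies $w^*=w$. By (\ref{eq:coding}), $\pi(w)$ has $p=0$. Thus the periodic
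measures which correspond to brake orbits are dense in $\cM$. In particular,
the ergodic measures form a dense $G_\delta$ subset of $\cM$.

The sets
\[
  U_k=\{w\in\Omega\mid v(\phi_t\pi(w))<e^{-kt}\ \text{for some}\ t>k\},
  \qquad k=1,2,\dots,
\]
are open and decreasing, and they contain all sequences of periodic brake
orbits. Hence $\{\nu\in\cM\mid\nu(U_k)>1-1/k\}$ is open and dense. The set of
$\nu\in\cM$ which charge a given cylinder is also open and dense, as one sees
by adding a small multiple of the uniform Bernoulli measure.

Let $\nu$ lie in the intersection of all these sets. It is ergodic and has
full support. As $\pi$ is injective, $\mu_\nu$ is not concentrated on a
periodic orbit. Finally $\nu(\bigcap_kU_k)=1$, so that $\kappa=\infty$ almost
everywhere. $\blacksquare$

\medskip
As a concrete model with Euclidean kinetic energy, take
\begin{equation}
  \label{eq:quartic}
  H=\tfrac12(p_1^2+p_2^2)-\tfrac12q_1^2+\tfrac14q_1^4+\tfrac12q_2^2
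    +\eta\,q_1^2q_2,\qquad E>0 .
\end{equation}
The orbit $q_1=0$, $q_2=\sqrt{2E}\cos t$ is a periodic brake orbit, and it is
hyperbolic for small $\eta$. For $\eta=0$, the first degree of freedom has the
homoclinic solution $q_1=\sqrt2\,\text{sech}\,t$. Up to sign, the Melnikov
function is
\[
  \int_{-\infty}^{\infty}\frac{\rmd(q_1^2)}{\rmd t}\,
  \sqrt{2E}\cos(t+t_0)\,\rmd t
  =\frac{2\pi\sqrt{2E}}{\sinh(\pi/2)}\,\sin t_0 .
\]
For a system with a homoclinic loop weakly coupled to an oscillator, simple
zeros of this function imply transverse homoclinic orbits on the energy
surface \cite{HM}. Theorem~3 therefore applies to (\ref{eq:quartic}) for each
$E>0$ and all sufficiently small $\eta\neq0$.

\subsection{An invariant torus with vanishing exponents}

The measures of Theorem~3 live on a horseshoe. The next model shows that the
geometric method can also report infinite instability where there is none.

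\medskip\noindent
{\bf Theorem 4}: There is a smooth positive function $B$ on $\mathbb R^3$ such
that the natural Hamiltonian
\begin{equation}
  \label{eq:torusH}
  H=\frac12\sum_{i=1}^3b_i(q)\,(p_i^2+q_i^2-1),\qquad
  (b_1,b_2,b_3)=(1,\,B,\,1+B),
\end{equation}
has a smooth invariant two-torus at $E=0$ with the following properties. The
flow on it is uniquely ergodic and has no periodic orbit. All six usual
exponents of the invariant measure vanish, and this measure is of type (B).

\medskip\noindent
We first reduce the proof to a problem on the torus
$\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. For any $B$, the Lagrangian
three-torus $q_i=\cos x_i$, $p_i=-\sin x_i$ is invariant, and $\dot x_i=b_i$
on it. The angle $x_3-x_1-x_2$ is conserved there. On the two-torus
$(x_1,x_2,x_3)=(x,y,x+y)$ the motion is
\begin{equation}
  \label{eq:torusflow}
  \dot x=1,\qquad \dot y=b(x,y):=B(\cos x,\cos y,\cos(x+y)).
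\end{equation}
By Appendix~\ref{app:even}, $b$ may be any smooth positive function which is
even, $b(-x,-y)=b(x,y)$. On this torus $v\leq C\ell$, where
$\ell(x,y)=|\sin x|+|\sin y|$. We denote the flow (\ref{eq:torusflow}) by
$\phi^b_t$.

Suppose that the rotation number of $\phi^b_t$ is irrational. By Denjoy's
theorem \cite{KH}, the flow is uniquely ergodic and has no periodic orbit.
Hence the time average of $\partial_yb$ converges uniformly to a constant
$\chi$. The derivative $\partial y(t)/\partial y(0)=\exp\int_0^t\partial_yb$
has mean value $1$ with respect to $y(0)$, so that $\chi=0$. The variations of
$x_1$ and of $x_3-x_1-x_2$ are constant. The linearized flow on the tangent
spaces of the three-torus is therefore triangular, with three zero exponents.
As that torus is Lagrangian, the induced flow on the normal spaces is dual to
this one, and the other three exponents vanish too.

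It remains to choose $b$. Call a diffeomorphism of $\mathbb T^2$ admissible if
it has the form $\Phi(x,y)=(x,y+f(x,y))$ with $f$ smooth, periodic and odd.
Admissible maps fix the origin and are closed under composition. Such a map
carries the constant vector field $(1,\alpha)$ to a field
$(1,b_{\Phi,\alpha})$ with rotation number $\alpha$. The function
$b_{\Phi,\alpha}$ is even and depends continuously on $\alpha$. Let $\cF$ be
the set of positive functions in the $C^\infty$ closure of all the
$b_{\Phi,\alpha}$. It is a nonempty Baire space. The rotation number is
continuous on $\cF$, and each of its rational values can be avoided by a small
change. So it is irrational on a dense $G_\delta$ subset of $\cF$.

Define the decreasing sets
\[
  U_k(b)=\{z\in\mathbb T^2\mid \ell(\phi^b_tz)<e^{-kt}\
  \text{for some}\ t>k\}.
\]
The condition $z\in U_k(b)$ is open in the pair $(b,z)$. Let $\cF_k$ be the
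set of $b\in\cF$ such that $\mu(U_k(b))>1-1/k$ for every invariant probability
measure $\mu$ of $\phi^b_t$. We show that $\cF_k$ is open and dense.

If $b_j\to b$ and the invariant measures $\mu_j$ violate the inequality for
$b_j$, a subsequence converges to an invariant measure $\mu$ for $b$. By the
openness just noted, $\mu(U_k(b))\leq\liminf\mu_j(U_k(b_j))\leq1-1/k$. Thus
$\cF_k$ is open.

For density, it suffices to approximate a positive $b=b_{\Phi,m/n}$ with $m,n$
coprime. Put $\zeta=ny-mx$ modulo $2\pi$. The curve $\Phi(\{\zeta=0\})$ is a
periodic orbit through the origin, where $\ell=0$, so it lies in $U_k(b)$. By
compactness, there are a strip $O=\{|\zeta|<\delta\}$ and a neighborhood of $b$
such that $\Phi(O)\subset U_k(b')$ for all $b'$ in that neighborhood. Choose
an odd, smooth, $2\pi$-periodic $\psi$ with $\psi'>-1$ such that the circle
diffeomorphism $\zeta\mapsto\zeta+\psi(\zeta)$ sends a fraction greater than
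$1-1/k$ of the circle into $(-\delta,\delta)$. The admissible map
\[
  \Psi(x,y)=\bigl(x,\ y+\psi(ny-mx)/n\bigr)
\]
acts on $\zeta$ by this diffeomorphism and preserves the field $(1,m/n)$.
Hence $b'=b_{\Phi\circ\Psi,\alpha}$ tends to $b$ as $\alpha\to m/n$. For
irrational $\alpha$, the only invariant measure for $b'$ is the image of the
normalized area under $\Phi\circ\Psi$. It gives $\Phi(O)$ a mass greater than
$1-1/k$. Thus $b'\in\cF_k$ for irrational $\alpha$ close to $m/n$.

By Baire's theorem, some $b\in\bigcap_k\cF_k$ has an irrational rotation
number. Its invariant measure gives full mass to $\bigcap_kU_k(b)$, and so
$\kappa=\infty$ almost everywhere. $\blacksquare$

\section{Concluding Remarks}
\label{sec:remarks}

The agreement of exponents expected in \cite{YI} holds for every compactly
supported ergodic measure of positive entropy, and it can fail for measures of
zero entropy. There is no intermediate case in which the geometric method
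returns finite but wrong values almost everywhere. These statements remain
true when the exponents are taken per unit arc length, up to the factor
$\lim s/t=\int v^2\rmd\mu$, which is finite and positive.

The failure is not a necessary cost of separating the marginal directions.
The Hamiltonian $\hK$ and the metric $\widehat g$ achieve the same separation
and reproduce the transversal exponents on every bounded nonconstant
trajectory, including those of Sec.~\ref{sec:models}. What is lost is the
interpretation of the motion as a geodesic flow on the configuration space.

We close with the limits of these results. Zero entropy and reversibility are
necessary for type (B) but not sufficient, as is shown by any reversible
measure whose support avoids $p=0$. The infinite upper limit in (B) refers to
the Sasaki norm of \cite{YI}. The entropy criterion, on the other hand, applies
to any norm which is comparable with $|\Pi\bX|$ up to powers of $v$, since it
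gives $\ln v(t)=o(t)$. Compactness of the support excludes collision
singularities. Finally, the model of Theorem~4 has position-dependent masses,
and we do not know whether type (B) with vanishing exponents occurs for an
analytic potential with Euclidean kinetic energy.

\appendix

\section{A Reversible Coding}
\label{app:coding}

Let $\gamma$ be the hyperbolic periodic brake orbit, $\gamma'$ the transverse
homoclinic orbit, and $z\in\gamma$ a point with $p=0$. At $z$ the time
derivative of $p\cdot F$ is $|F|^2>0$. The points of $\Sigma$ with
$p\cdot F=0$ in a small ball about $z$ therefore form an $R$-invariant cross
section $D$. We choose the radius so that $\gamma$ meets the closure of $D$
only at $z$, and so that $\gamma'\cup R\gamma'$ avoids the boundary of $D$.

The first return map $T$ is a diffeomorphism near the compact set
$D\cap(\gamma\cup\gamma'\cup R\gamma')$, and $RTR=T^{-1}$. This set consists
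of a hyperbolic fixed point and one or two transverse homoclinic orbits, so it
is hyperbolic. By the shadowing lemma \cite{KH}, for every small $\varepsilon$
there is $\delta>0$ such that each $\delta$-pseudo-orbit in this set stays
within $\varepsilon$ of exactly one $T$-orbit.

Since $\gamma'$ is not periodic, it has at most one point with $p=0$. Choose
$y_1\in\gamma'\cap D$ with $p\neq0$, and put $y_{-1}=Ry_1$ and $y_0=z$. Take
$2\varepsilon$ smaller than the mutual distances of these three points. Take
$m$ so large that $d(T^jy_{\pm1},z)<\delta$ for $|j|\geq m-1$. For
$w\in\Omega$, define
\[
  x_{2mj}(w)=z,\qquad x_{2mj+i}(w)=T^{\,i-m}y_{w_j}\quad(0<i<2m).
\]
This is a $\delta$-pseudo-orbit, and $Rx_{-i}(w)=x_i(w^*)$ for all
$i\in\mathbb Z$.

Let $\pi(w)$ be the initial point of the shadowing orbit. Uniqueness gives
$T^{2m}\pi(w)=\pi(\sigma w)$ and $R\pi(w)=\pi(w^*)$, and together with
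compactness it gives the continuity of $\pi$. The point $T^{2mj+m}\pi(w)$ is
within $\varepsilon$ of $y_{w_j}$, so that $\pi$ is injective.
Equation~(\ref{eq:coding}) follows, with $r(w)$ the time needed for $2m$
returns.

\section{Even Functions on the Torus}
\label{app:even}

We show that every smooth even function $f$ on $\mathbb T^2$ is a smooth
function of
\[
  q(x,y)=(\cos x,\ \cos y,\ \cos(x+y))\in\mathbb R^3 .
\]
Applying this to $f=\ln b$ and exponentiating gives the positive function $B$
in (\ref{eq:torusflow}).

The point $q$ determines $\cos x$, $\cos y$ and $\sin x\sin y$, and hence it
determines $(x,y)$ up to a common sign. The map $q$ is an immersion except at
the four points where $\sin x=\sin y=0$. Near the image of any other point,
$f$ is thus a smooth function of $q$.

Near one of the four points, let $(\xi,\xi')$ be the displacement from it. By
the theorem of Schwarz \cite{Sch}, a smooth function invariant under a compact
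linear group is a smooth function of generators of the invariant polynomials.
Here this means that $f$ is a smooth function of $\xi^2$, $\xi'^2$ and
$(\xi+\xi')^2$. These are in turn smooth functions of $q_1$, $q_2$ and $q_3$,
because $\cos\xi$ is an analytic function of $\xi^2$ with nonzero derivative
at $0$. A partition of unity in $\mathbb R^3$ combines the local
representations.

\begin{thebibliography}{99}

\bibitem{YI}
Y.~Y.~Yamaguchi and T.~Iwai, Phys. Rev. E {\bf 64}, 066206 (2001);
arXiv:nlin/0104005.

\bibitem{CFP}
M.~Cerruti-Sola, R.~Franzosi, and M.~Pettini,
Phys. Rev. E {\bf 56}, 4872 (1997).

\bibitem{CPC}
L.~Casetti, M.~Pettini, and E.~G.~D.~Cohen, Phys. Rep. {\bf 337}, 237 (2000).

\bibitem{CM}
E.~Cuervo-Reyes and R.~Movassagh, J. Phys. A {\bf 48}, 075101 (2015);
arXiv:0811.0126.

\bibitem{DGP}
L.~Di Cairano, M.~Gori, and M.~Pettini, Chaos {\bf 29}, 123134 (2019);
arXiv:1906.08146.

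\bibitem{Mont}
R.~Montgomery, SIGMA {\bf 10}, 101 (2014).

\bibitem{SS}
L.~Salasnich and F.~Sattin, arXiv:2602.20682.

\bibitem{GM}
K.~Gelfert and A.~E.~Motter, Commun. Math. Phys. {\bf 300}, 411 (2010);
arXiv:1010.1791.

\bibitem{CDLZ}
V.~Climenhaga, M.~Demers, Y.~Lima, and H.~Zhang, arXiv:2308.08042.

\bibitem{PP}
F.~Pedreira and V.~Pinheiro, arXiv:2202.03842.

\bibitem{Wein}
A.~Weinstein, J. Differential Equations {\bf 33}, 353 (1979).

\bibitem{HZ}
H.~Hofer and E.~Zehnder, {\it Symplectic Invariants and Hamiltonian Dynamics}
(Birkh\"auser, Basel, 1994), Chap.~4.

\bibitem{JS}
S.~Jitomirskaya and B.~Simon, Commun. Math. Phys. {\bf 165}, 201 (1994).

\bibitem{HKS}
A.~Hof, O.~Knill, and B.~Simon, Commun. Math. Phys. {\bf 174}, 149 (1995).

\bibitem{OW}
D.~S.~Ornstein and B.~Weiss, IEEE Trans. Inform. Theory {\bf 39}, 78 (1993).

\bibitem{PS}
C.~Pugh and M.~Shub, Compositio Math. {\bf 23}, 115 (1971).

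\bibitem{Tanny}
D.~Tanny, Z. Wahrscheinlichkeitstheorie verw. Gebiete {\bf 30}, 139 (1974).

\bibitem{Os}
V.~I.~Oseledec, Trans. Moscow Math. Soc. {\bf 19}, 197 (1968).

\bibitem{BK}
M.~Brin and A.~Katok, in {\it Geometric Dynamics}, Lecture Notes in Math.
Vol.~1007 (Springer, Berlin, 1983), p.~30.

\bibitem{Pesin}
Ya.~B.~Pesin, Russian Math. Surveys {\bf 32}(4), 55 (1977).

\bibitem{Ruelle}
D.~Ruelle, Bol. Soc. Brasil. Mat. {\bf 9}, 83 (1978).

\bibitem{Sig}
K.~Sigmund, Invent. Math. {\bf 11}, 99 (1970).

\bibitem{AK}
D.~V.~Anosov and A.~B.~Katok, Trans. Moscow Math. Soc. {\bf 23}, 1 (1970).

\bibitem{FH}
A.~Fathi and M.~R.~Herman, Ast\'erisque {\bf 49}, 37 (1977).

\bibitem{Par}
K.~R.~Parthasarathy, Illinois J. Math. {\bf 5}, 648 (1961).

\bibitem{HM}
P.~J.~Holmes and J.~E.~Marsden, Commun. Math. Phys. {\bf 82}, 523 (1982).

\bibitem{KH}
A.~Katok and B.~Hasselblatt, {\it Introduction to the Modern Theory of
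Dynamical Systems} (Cambridge University Press, 1995).

\bibitem{Sch}
G.~W.~Schwarz, Topology {\bf 14}, 63 (1975).

\end{thebibliography}
\end{document}
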